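\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^3}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\rrho}{\sqrt{\rho}}
\newcommand{\rn}{\rho_n}
\newcommand{\rrn}{\sqrt{\rho_n}}
\newcommand{\un}{u_n}
\newcommand{\te}{\theta_\e}
\newcommand{\MT}{\mathcal{T}}
\newcommand{\MS}{\mathcal{S}}
\newcommand{\MA}{\mathcal{A}}
\newcommand{\weakto}{\rightharpoonup}
\numberwithin{equation}{section}

\begin{document}

\title[Compactness for the Navier-Stokes-Korteweg equations]{A short proof of compactness for the Navier-Stokes-Korteweg equations}
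\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the compactness theorem of Antonelli and Spirito for the three dimensional Navier-Stokes-Korteweg equations with degenerate viscosity and constant capillarity. The velocity is never truncated. We show that the momentum is compact in $L^2$, and we multiply the momentum equation by a logarithmic cutoff of the density. This produces a single remainder, which is uniformly small by the energy and BD entropy estimates.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
We study the Navier-Stokes-Korteweg system
\begin{align}
&\partial_t\rho+\dive(\rho u)=0,\qquad\rho\geq0,\label{eq:mass}\\
&\partial_t(\rho u)+\dive(\rho u\otimes u)+\nabla\rho^\gamma=2\nu\dive(\rho Du)+2\kappa^2\rho\nabla\Delta\rho,\label{eq:mom}
\end{align}
for a density $\rho$ and a velocity $u$ on $(0,T)\times\T$, with
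\begin{equation}\label{eq:id}
\rho|_{t=0}=\rho^0,\qquad(\rho u)|_{t=0}=\rho^0u^0.
\end{equation}
The constants $\nu,\kappa,T>0$ and $\gamma>1$ are arbitrary. The system is the case of constant capillarity and linear viscosity in the family of models of Dunn and Serrin \cite{DS}. Antonelli and Spirito \cite{AS} proved that smooth solutions with bounded energy and bounded Bresch-Desjardins (BD) entropy converge, along a subsequence, to a weak solution, which may contain vacuum. Our purpose is to give a simpler proof of their theorem.

The obstacle is the tensor $\rho u\otimes u$. It is bounded only in $L^\infty(0,T;L^1)$, and kinetic energy may survive where the density disappears. Bresch, Desjardins and Lin \cite{BDL} avoided the problem by admitting only test functions of the form $\rho\psi$, and J\"ungel \cite{J} did the same for quantum fluids. For $\kappa=0$, Mellet and Vasseur \cite{MV} reached ordinary test functions through an additional estimate on the velocity, which is not known for \eqref{eq:mass}-\eqref{eq:mom}. Lacroix-Violet and Vasseur \cite{LV} replaced that estimate, in the quantum case, by a renormalization of the equation in the velocity variable.

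The proof in \cite{AS} builds on \cite{LV}. With constant capillarity, truncating the velocity creates an error that can be controlled only after large densities have been truncated too. The resulting equation has six remainders, which are removed by coupling the two truncation scales, and a further truncation argument identifies the viscous stress. The same double truncation underlies the existence theorem in \cite{AS2} and its recent extension by J\"ungel and Philipp \cite{JP}.

We return instead to test functions that depend only on the density, as in \cite{BDL}. If \eqref{eq:mom} is multiplied by $\theta(\rho)$ and put back in conservative form, the whole error is
\[
-\rho\,\theta'(\rho)\,\big(\rho u\dive u+2\nu Du\,\nabla\rho+2\kappa^2\Delta\rho\,\nabla\rho\big),
\]
and the bracket is bounded in $L^1$ by the energy and the BD entropy. Since $ds/s$ is not integrable at the origin, $\theta$ can vanish near $s=0$ and be close to $1$ on any given compact subset of $(0,\infty)$, while $\sup|s\theta'(s)|$ is as small as we like. Thus the vacuum can be cut out of the equation at a cost that is small uniformly along the sequence. Away from the vacuum the convective term converges, because the momentum turns out to be compact in $L^2$. No renormalized formulation, defect measure or balance of scales is needed.

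The ingredients have the following sources. An equation for $\theta(\rho)\rho u$, with $s\theta'(s)$ bounded, appears in \cite{LV} and \cite{AS2}. There it is an intermediate step in renormalizing a fixed solution of a system with drag. Logarithmic cutoffs are a classical device from capacity estimates. The compactness of the momentum rests on an inequality for square roots that goes back to Lions and Villani \cite{LiVi}, and it parallels the quantum case in \cite{J}. Our contribution is the observation that these tools make the renormalization unnecessary. As in \cite{AS}, the construction of approximate solutions is not addressed.

\subsection*{Organization of the paper.}
Section \ref{sec:pre} contains the notion of weak solution and the statement of the theorem. The energy and BD identities are derived in Section \ref{sec:apriori}, and the theorem is proved in Section \ref{sec:main}.

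\section{Preliminaries}\label{sec:pre}
\subsection{Notations}
Let $\T=\R^3/(2\pi\mathbb Z)^3$. We write $L^q_tX$ for $L^q(0,T;X(\T))$ and $L^p_{t,x}$ for $L^p((0,T)\times\T)$. The symbols $\int$ and $\iint$ denote integration over $\T$ and over $(0,T)\times\T$. Our conventions are $(\nabla u)_{ij}=\partial_ju_i$, $(a\otimes b)_{ij}=a_ib_j$ and $(\dive M)_i=\sum_j\partial_jM_{ij}$. The symmetric and antisymmetric parts of $\nabla u$ are $Du$ and $Au$. Constants $C$ never depend on $n$ or $\e$.

Besides the Sobolev and Rellich embeddings, we use two standard facts.
\begin{itemize}
\item The Aubin-Lions lemma \cite[Corollary 4]{S}. Let $X\subset Y\subset Z$ be continuously embedded Banach spaces, the first embedding being compact. A sequence bounded in $L^2(0,T;X)$, with time derivatives bounded in $L^2(0,T;Z)$, is relatively compact in $L^2(0,T;Y)$.
\item The level set property \cite[Lemma 7.7]{GT}. For $f\in W^{1,1}(\T)$,
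\begin{equation}\label{eq:level}
\nabla f=0\quad\text{a.e. on }\{f=0\}.
\end{equation}
\end{itemize}

\subsection{Weak solutions and statement of the main result}
The energy and the BD entropy are
\begin{align*}
E(\rho,u)&=\int\frac12|\rrho\,u|^2+\frac{\rho^\gamma}{\gamma-1}+\kappa^2|\nabla\rho|^2,\\
B(\rho,u)&=\int\frac12|\rrho\,u+4\nu\nabla\rrho|^2+\frac{\rho^\gamma}{\gamma-1}+\kappa^2|\nabla\rho|^2.
\end{align*}

\begin{definition}\label{def:ws}
We call $(\rho,u)$, with $\rho\geq0$, a weak solution of \eqref{eq:mass}-\eqref{eq:id} with energy bound $E^0$ and entropy bound $B^0$ if it has the following properties.
\begin{enumerate}
\item Integrability.
\[
\rho\in L^\infty_tH^1\cap L^2_tH^2,\qquad\rho^{\gamma/2}\in L^\infty_tL^2\cap L^2_tH^1,\qquad\rrho\,u,\ \nabla\rrho\in L^\infty_tL^2.
\]
\item Viscous tensor. There is $\MT\in L^2_{t,x}$, with symmetric part $\MS$ and antisymmetric part $\MA$, such that
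\begin{equation}\label{eq:T}
\nabla(\rho u)=\rrho\,\MT+2\rrho\,u\otimes\nabla\rrho\quad\text{in }\mathcal D'.
\end{equation}
\item Equations. For all scalar $\phi$ and vector valued $\psi$ in $C_c^\infty([0,T)\times\T)$,
\begin{gather}
\int\rho^0\phi(0)+\iint\rho\,\partial_t\phi+\rho u\cdot\nabla\phi=0,\label{eq:wmass}\\
\int\rho^0u^0\cdot\psi(0)+\iint\rho u\cdot\partial_t\psi+(\rho u\otimes u-F):\nabla\psi-G\cdot\psi=0,\label{eq:wmom}
\end{gather}
where
\begin{equation}\label{eq:FG}
F=2\nu\rrho\,\MS+2\kappa^2\rho\Delta\rho\,\mathbb I,\qquad G=2\rho^{\gamma/2}\nabla\rho^{\gamma/2}+2\kappa^2\Delta\rho\,\nabla\rho.
\end{equation}
\item Energy and BD entropy inequalities. For a.e. $t\in(0,T)$,
\begin{gather}
E(\rho,u)(t)+2\nu\int_0^t\!\!\int|\MS|^2\leq E^0,\label{eq:en}\\
B(\rho,u)(t)+\int_0^t\!\!\int2\nu|\MA|^2+\frac{8\nu}{\gamma}|\nabla\rho^{\gamma/2}|^2+4\nu\kappa^2|\Delta\rho|^2\leq B^0.\label{eq:bd}
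\end{gather}
\end{enumerate}
\end{definition}

By \eqref{eq:T}, the viscous term in \eqref{eq:wmom} can also be written in the form used in \cite{AS}:
\[
-2\nu\iint\rrho\,\MS:\nabla\psi=\nu\iint\rho u\cdot(\Delta\psi+\nabla\dive\psi)+4\nu\iint(\rrho\,u\otimes\nabla\rrho):D\psi.
\]

We consider smooth data $(\rn^0,\un^0)$, with $\rn^0>0$, that have bounded energy and entropy, that is,
\begin{equation}\label{eq:hyp1}
\|\sqrt{\rn^0}\,\un^0\|_{L^2}+\|\rn^0\|_{L^\gamma}+\|\nabla\rn^0\|_{L^2}+\|\nabla\sqrt{\rn^0}\|_{L^2}\leq C.
\end{equation}
We also assume that, for some $\rho^0\geq0$ and some measurable $u^0:\T\to\R^3$,
\begin{equation}\label{eq:hyp2}
\rn^0\to\rho^0,\qquad\rn^0\un^0\to\rho^0u^0\qquad\text{in }L^1(\T).
\end{equation}

\begin{theorem}\label{teo:main}
Let $(\rn,\un)$, with $\rn>0$, be smooth solutions of \eqref{eq:mass}-\eqref{eq:mom} on $[0,T)\times\T$ whose data satisfy \eqref{eq:hyp1} and \eqref{eq:hyp2}. Then there is a pair $(\rho,u)$ such that, along a subsequence,
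\begin{equation}\label{eq:main}
\rn\to\rho\ \text{ strongly in }L^2_tH^1,\qquad\rn\un\to\rho u\ \text{ strongly in }L^2_{t,x}.
\end{equation}
The pair $(\rho,u)$ is a weak solution of \eqref{eq:mass}-\eqref{eq:id} with
\[
E^0=\liminf_{n\to\infty}E(\rn^0,\un^0),\qquad B^0=\liminf_{n\to\infty}B(\rn^0,\un^0).
\]
\end{theorem}

\begin{remark}
This is the main theorem of \cite{AS}, with small improvements. The momentum converges in $L^2$, rather than in $L^p$ for $p<2$. We do not need $\rho^0$ to be positive or $u^0$ to be smooth. The auxiliary field $\Lambda$ in the inequalities of \cite{AS} is taken here to be $\rrho\,u$.
\end{remark}

\begin{remark}
We have made three points of the statement in \cite{AS} precise, in each case following the proof given there.
\begin{enumerate}
\item The bound on $\nabla\rn^0$ is part of the bound on the initial energy. It is not listed among the hypotheses of \cite{AS}, but the uniform estimates in \cite[Section 4.1]{AS} use it.
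\item The constants in \eqref{eq:en} and \eqref{eq:bd} are those of the exact identities for smooth solutions, and the dissipation is integrated up to time $t$. The version printed in \cite{AS} adds the total dissipation to the supremum in time. It has to be read in the present sense, since otherwise the BD inequality fails for the shear flow $\rho=1$, $u=(e^{-\nu t}\sin x_2,0,0)$.
\item In \cite{AS} the right-hand sides are written in terms of $(\rho^0,u^0)$. Lower semicontinuity, which is the argument both there and here, gives the lower limits $E^0$ and $B^0$. These equal $E(\rho^0,u^0)$ and $B(\rho^0,u^0)$ when the four quantities in \eqref{eq:hyp1} converge strongly to those of the limit data. We do not claim this equality from boundedness alone.
\end{enumerate}
\end{remark}

\begin{remark}
Under our hypotheses the tensor $\rn\un\otimes\un$ need not converge to $\rho u\otimes u$. For the constant solutions $\rn=n^{-2}$, $\un=ne_1$ it equals $e_1\otimes e_1$, while $\rho=0$. This is why the proof has to use the equation, and not just the bounds.
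\end{remark}

\section{A priori estimates}\label{sec:apriori}
The two identities below are classical, the second being due to Bresch, Desjardins and Lin \cite{BDL}, see also \cite{BD}. We include their derivation.

\begin{proposition}\label{prop:apriori}
A smooth solution with $\rho>0$ satisfies \eqref{eq:en} and \eqref{eq:bd} with equality for every $t$, where $\MT=\rrho\,\nabla u$ and $E^0$, $B^0$ are the initial values of $E$, $B$.
\end{proposition}
\begin{proof}
Set $D_t=\partial_t+u\cdot\nabla$ and $\mu=\frac{\gamma}{\gamma-1}\rho^{\gamma-1}-2\kappa^2\Delta\rho$. Then \eqref{eq:mom} reads
\begin{equation}\label{eq:u}
\rho D_tu+\rho\nabla\mu=2\nu\dive(\rho Du).
\end{equation}
By \eqref{eq:mass}, we have $\int\rho D_tf=\frac{d}{dt}\int\rho f$ for smooth $f$, and
\[
\int\rho u\cdot\nabla\mu=\int\mu\,\partial_t\rho=\frac{d}{dt}\int\frac{\rho^\gamma}{\gamma-1}+\kappa^2|\nabla\rho|^2.
\]
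Testing \eqref{eq:u} with $u$ therefore gives the energy identity.

Taking the gradient of $D_t\log\rho=-\dive u$, we find $\rho D_t\nabla\log\rho=-\dive(\rho(\nabla u)^T)$. Hence $w=u+2\nu\nabla\log\rho$ solves
\[
\rho D_tw+\rho\nabla\mu=2\nu\dive(\rho Au).
\]
We test this equation with $w$. The BD identity follows, because $\rrho\,w=\rrho\,u+4\nu\nabla\rrho$, because $Au:\nabla w=|Au|^2$ by the symmetry of $\nabla^2\log\rho$, and because
\[
\int\rho(w-u)\cdot\nabla\mu=2\nu\int\nabla\rho\cdot\nabla\mu=\int\frac{8\nu}{\gamma}|\nabla\rho^{\gamma/2}|^2+4\nu\kappa^2|\Delta\rho|^2.\qedhere
\]
\end{proof}

\section{Compactness}\label{sec:main}
Let $(\rn,\un)$ be as in Theorem \ref{teo:main}. We put
\[
m_n=\rn\un,\qquad\Lambda_n=\rrn\,\un,\qquad\MT_n=\rrn\,\nabla\un,\qquad\MS_n=\rrn\,D\un,
\]
and define $F_n$, $G_n$ as in \eqref{eq:FG}. The momentum equation becomes
\begin{equation}\label{eq:momn}
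\partial_tm_n+\dive(m_n\otimes\un-F_n)+G_n=0.
\end{equation}

\subsection{Uniform bounds}
We combine Proposition \ref{prop:apriori} and \eqref{eq:hyp1} with Poincar\'e's inequality and the identity $\|\nabla^2\rn\|_{L^2}=\|\Delta\rn\|_{L^2}$. This gives
\begin{equation}\label{eq:ub}
\begin{aligned}
&\Lambda_n,\ \rn,\ \nabla\rn,\ \nabla\rrn,\ \rn^{\gamma/2}&&\text{are bounded in }L^\infty_tL^2,\\
&\MT_n,\ \nabla^2\rn,\ \nabla\rn^{\gamma/2}&&\text{are bounded in }L^2_{t,x}.
\end{aligned}
\end{equation}
The bound on $\nabla^2\rn$ improves the one on $\nabla\rrn$, as in \cite{LiVi}. Indeed, at each time the quantity $I=\int|\nabla\rn|^4/\rn^2=16\int|\nabla\rrn|^4$ satisfies
\[
I=-\int|\nabla\rn|^2\nabla\rn\cdot\nabla\frac1\rn\leq\int\frac{|\nabla\rn|^2}{\rn}\big(|\Delta\rn|+2|\nabla^2\rn|\big)\leq3\sqrt I\,\|\Delta\rn\|_{L^2}.
\]
Thus $\nabla\rrn$ is bounded in $L^4_{t,x}$. Also, $\rrn$ is bounded in $L^\infty_tL^4$ by \eqref{eq:ub}. Since
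\begin{equation}\label{eq:gradm}
m_n=\rrn\,\Lambda_n,\qquad\nabla m_n=\rrn\,\MT_n+2\Lambda_n\otimes\nabla\rrn,
\end{equation}
H\"older's inequality yields
\begin{equation}\label{eq:ubm}
\|m_n\|_{L^2_tW^{1,4/3}}\leq C.
\end{equation}

\subsection{Convergence lemma}
\begin{lemma}\label{lem:conv}
There are $(\rho,u)$, with the integrability required in Definition \ref{def:ws}, and $\Lambda,\MT\in L^2_{t,x}$ such that the following hold along a subsequence.
\begin{enumerate}
\item The convergences \eqref{eq:main} hold, and $\rn\to\rho$, $\rn^0\to\rho^0$ almost everywhere.
\item $\nabla m_n\weakto\nabla(\rho u)$ weakly in $L^{4/3}_{t,x}$, and weakly in $L^2_{t,x}$
\[
(\Lambda_n,\ \MT_n,\ \Delta\rn,\ \nabla\rrn,\ \rn^{\gamma/2},\ \nabla\rn^{\gamma/2})\weakto(\Lambda,\ \MT,\ \Delta\rho,\ \nabla\rrho,\ \rho^{\gamma/2},\ \nabla\rho^{\gamma/2}).
\]
\item $\rrho\,u=\mathbf 1_{\{\rho>0\}}\Lambda$.
\end{enumerate}
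\end{lemma}
\begin{proof}
By \eqref{eq:ub}, the fields $m_n\otimes\un=\Lambda_n\otimes\Lambda_n$, $F_n$ and $G_n$ are bounded in $L^2_tL^1$. Since $H^3\subset W^{1,\infty}$, equations \eqref{eq:mass} and \eqref{eq:momn}, together with \eqref{eq:ubm}, show that $\partial_t\rn$ and $\partial_tm_n$ are bounded in $L^2_tH^{-3}$. The embedding $H^2\subset H^1$ is compact. So is $W^{1,4/3}\subset L^2$, because the Sobolev exponent of $4/3$ is $12/5>2$. By the Aubin-Lions lemma, along a subsequence $\rn\to\rho$ in $L^2_tH^1$ and $m_n\to m$ in $L^2_{t,x}$ for some $\rho$ and $m$.

A further extraction gives the a.e. convergences and, by \eqref{eq:ub} and \eqref{eq:ubm}, the weak ones. The weak limits of $\rrn$ and $\rn^{\gamma/2}$ coincide with their a.e. limits, and this identifies the limits of their gradients. From $|\rrn-\rrho|^2\leq|\rn-\rho|$ we get
\begin{equation}\label{eq:sqrt}
\rrn\to\rrho\quad\text{strongly in }L^4_{t,x},
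\end{equation}
and so $m=\rrho\,\Lambda$. Define $u=\Lambda/\rrho$ on $\{\rho>0\}$ and $u=0$ elsewhere. Then $m=\rho u$ and (3) holds. The integrability conditions are inherited from \eqref{eq:ub}.
\end{proof}

\subsection{The logarithmic cutoff}
Fix $\chi\in C_c^\infty(\R;[0,1])$ with $\chi(0)=1$. For $\e>0$ let
\[
\te(s)=\chi(\e\log s)\quad\text{for }s>0,\qquad\te(0)=0.
\]
Then $\te$ is smooth and has compact support in $(0,\infty)$. Moreover,
\begin{equation}\label{eq:theta}
0\leq\te\leq1,\qquad|s\,\te'(s)|\leq C\e,\qquad\lim_{\e\to0}\te(s)=1\ \text{ for every }s>0.
\end{equation}

\begin{lemma}\label{lem:cut}
For every $\psi\in C_c^\infty([0,T)\times\T;\R^3)$, every $n$ and every $\e>0$,
\begin{equation}\label{eq:cut}
\begin{aligned}
\Big|\int\te(\rn^0)\rn^0\un^0\cdot\psi(0)+\iint\te(\rn)\big[&m_n\cdot\partial_t\psi+(m_n\otimes\un-F_n):\nabla\psi\\
&-G_n\cdot\psi\big]\Big|\leq C\e\|\psi\|_{L^\infty}.
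\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
The continuity equation gives $(\partial_t+\un\cdot\nabla)\te(\rn)=-\rn\te'(\rn)\dive\un$. Multiplying \eqref{eq:momn} by $\te(\rn)$, we therefore obtain
\begin{equation}\label{eq:weighted}
\partial_t\big(\te(\rn)m_n\big)+\dive\big(\te(\rn)(m_n\otimes\un-F_n)\big)+\te(\rn)G_n=-\rn\te'(\rn)R_n,
\end{equation}
where
\[
R_n=m_n\dive\un+F_n\frac{\nabla\rn}{\rn}=(\tr\MS_n)\Lambda_n+4\nu\,\MS_n\nabla\rrn+2\kappa^2\Delta\rn\nabla\rn.
\]
By \eqref{eq:ub}, each term of $R_n$ is a product of two factors bounded in $L^2_{t,x}$. By \eqref{eq:theta}, the right-hand side of \eqref{eq:weighted} thus has norm at most $C\e$ in $L^1_{t,x}$. Testing \eqref{eq:weighted} with $\psi$ gives \eqref{eq:cut}.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{teo:main}]
Take the subsequence and the limits from Lemma \ref{lem:conv}, and define $F$, $G$ by \eqref{eq:FG}. We already have \eqref{eq:main} and the integrability conditions. The continuity equation \eqref{eq:wmass} follows from \eqref{eq:main} and \eqref{eq:hyp2}.

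\medskip
\noindent\emph{The momentum equation.}
Fix $\e$ and let $n\to\infty$ in \eqref{eq:cut}. Up to constants, the quantities integrated against $\psi$ and its derivatives are
\begin{gather*}
\te(\rn)\,m_n,\qquad\frac{\te(\rn)}{\rn}\,m_n\otimes m_n,\qquad\te(\rn)\rrn\,\MS_n,\\
\te(\rn)\rn\,\Delta\rn,\qquad\te(\rn)\rn^{\gamma/2}\,\nabla\rn^{\gamma/2},\qquad\te(\rn)\,\nabla\rn\,\Delta\rn.
\end{gather*}
Because $\te$ has compact support in $(0,\infty)$, each of them has the form $b(\rn)f_ng_n$ with $b$ bounded and continuous on $[0,\infty)$. Here $f_n\in\{1,m_n,\nabla\rn\}$ converges strongly in $L^2_{t,x}$ to a limit $f$, and $g_n$ converges weakly in $L^2_{t,x}$. By dominated convergence,
\[
b(\rn)f_n-b(\rho)f=b(\rn)(f_n-f)+\big(b(\rn)-b(\rho)\big)f\to0\quad\text{in }L^2_{t,x},
\]
so all six terms pass to the limit. The same splitting in $L^1(\T)$, with \eqref{eq:hyp2}, handles the initial term. We obtain
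\[
\Big|\int\te(\rho^0)\rho^0u^0\cdot\psi(0)+\iint\te(\rho)\big[\rho u\cdot\partial_t\psi+(\rho u\otimes u-F):\nabla\psi-G\cdot\psi\big]\Big|\leq C\e\|\psi\|_{L^\infty}.
\]
The square bracket is integrable and vanishes a.e. on $\{\rho=0\}$; for the term $\Delta\rho\,\nabla\rho$ this follows from \eqref{eq:level}. Likewise, $\rho^0u^0$ is integrable and vanishes on $\{\rho^0=0\}$. Letting $\e\to0$, we get \eqref{eq:wmom} from \eqref{eq:theta} and dominated convergence.

\medskip
\noindent\emph{The viscous tensor.}
Multiplying the second identity in \eqref{eq:gradm} by $\rrn$ gives
\[
\rrn\,\nabla m_n=\rn\MT_n+2m_n\otimes\nabla\rrn.
\]
By Lemma \ref{lem:conv} and \eqref{eq:sqrt}, in each product the first factor converges strongly and the second converges weakly in the dual Lebesgue space. Hence
\[
\rrho\,\nabla(\rho u)=\rho\,\MT+2\rho u\otimes\nabla\rrho\quad\text{a.e.}
\]
On $\{\rho>0\}$ we divide by $\rrho$ and obtain \eqref{eq:T}. On $\{\rho=0\}$ both sides of \eqref{eq:T} vanish a.e., by \eqref{eq:level} applied to $\rho u\in L^2_tW^{1,4/3}$.

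\medskip
\noindent\emph{The inequalities.}
Average the two identities of Proposition \ref{prop:apriori} over $t\in(t_1,t_2)\subset(0,T)$. Their left-hand sides become sums of squared $L^2_{t,x}$ norms, with fixed bounded nonnegative weights, of sequences that converge weakly by Lemma \ref{lem:conv}. Lower semicontinuity and Lebesgue's differentiation theorem give \eqref{eq:en} and \eqref{eq:bd} for a.e. $t$, with $\Lambda$ in place of $\rrho\,u$. These two fields agree on $\{\rho>0\}$. On $\{\rho=0\}$ both $\rrho\,u$ and $\nabla\rrho$ vanish a.e., the latter by \eqref{eq:level}. Replacing $\Lambda$ by $\rrho\,u$ therefore does not increase either left-hand side, and the proof is complete.
\end{proof}

\end{document}
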